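\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{examples}{Examples}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Hs}{H_{\mathrm{s}}}
\newcommand{\cor}{\mathrm{cor}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Sym}{\mathfrak{S}}

\begin{document}
\title[Stable cohomology of wreath products]{Stable cohomology of permutational wreath products and the K\"unneth formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

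\begin{abstract}
For an arbitrary prime $p$ and arbitrary finite groups $G$ and $K$, we give a necessary and sufficient condition for the mod $p$ stable cohomology of a permutational wreath product $G\wr_X K$ to be detected by abelian subgroups, see Theorem \ref{tMain}. For instance, a regular wreath product has this property if and only if both factors do. Whenever $G$ has the property, we compute the stable cohomology of $G\wr_X K$. We also show that the resulting formula does not extend to all $G$, because the K\"unneth formula fails in stable cohomology: for every $p$ there is a $p$-group with a nonzero stable class of degree two whose external square is zero.
\end{abstract}

\maketitle

\section{Introduction}\label{sIntro}

Let $p$ be a prime, let a finite group $G$ act faithfully and linearly on $\CC^d$, and let $F_G$ be the field of invariant rational functions. The stable cohomology $\Hs^*(G)=\Hs^*(G,\ZZ/p)$ is the image of $H^*(G,\ZZ/p)$ in the Galois cohomology of $F_G$. It does not depend on the representation, see \cite{Bog93}. It is \emph{detected by abelian subgroups} if the restriction map $\Hs^*(G)\to\prod_A\Hs^*(A)$, with $A$ running over these subgroups, is injective. This can fail, since unramified classes of positive degree vanish on every abelian subgroup.

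The main theorem of Bogomolov and B\"ohning \cite[Theorem 4.4]{BB} establishes detection for the class $\mathcal{C}_p(\mathcal{D})$ of groups obtained from a class $\mathcal{D}$ by direct products, wreath products with $\ZZ/p$, and isoclinisms. There $\mathcal{D}$ must be closed under centralizers, and its members must have stably rational linear quotients. These hypotheses serve to apply the criterion \cite[Corollary 1.6]{BB2}: detection holds if all iterated centralizers have trivial higher unramified cohomology. The same criterion is used in \cite{BB2} for wreath products of abelian groups with alternating groups, and Kahn and Ngan \cite{KN} extended the underlying residue argument to all cycle modules. Some further wreath products are covered by Serre's splitting principle for symmetric groups \cite{GMS} and its extension to Coxeter groups \cite{Duc}.

\medskip

Our aim is to settle the detection problem for all wreath products, with no assumption on rationality or centralizers. Let a finite group $K$ act on a nonempty finite set $X$, not necessarily faithfully, and put $W=G\wr_XK=G^X\rtimes K$. For $S\subset X$ let $K_S$ be the setwise and $K_{(S)}$ the pointwise stabilizer. Put $V=\Hs^{>0}(G)$ and
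\begin{equation}\label{eIS}
I_S=\mathrm{im}\bigl(H^*(K_S,V^{\otimes S})\longrightarrow V^{\otimes S}\otimes\Hs^*(K_{(S)})\bigr),
\end{equation}
the map being restriction followed by stabilization. We construct a surjection
\begin{equation}\label{eFormula}
\bigoplus_{[S]}I_S\longrightarrow\Hs^*(W),
\end{equation}
where the sum is over representatives of the $K$-orbits of subsets of $X$, including $\emptyset$. It is an isomorphism if $\Hs^*(G)$ is detected by abelian subgroups (Theorem \ref{tStructure}).

Our main result, Theorem \ref{tMain}, says that \emph{$\Hs^*(W)$ is detected by abelian subgroups if and only if $\Hs^*(G)$ is, and each $I_S$ is detected by the abelian subgroups of $K_{(S)}$}. The same holds with elementary abelian $p$-subgroups in place of abelian ones. In particular, detection passes from $G$ and the groups $K_{(S)}$ to $W$. Adding isoclinisms, we find exactly which classes $\mathcal{D}$ satisfy the conclusion of \cite[Theorem 4.4]{BB}, and we may replace $\ZZ/p$ there by any group already constructed (Corollary \ref{cClass}). This gives detection for $p$-groups that lie in none of the classes of \cite{BB} and violate the centralizer criterion (Theorem \ref{tCentralizers}).

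One would like \eqref{eFormula} to be an isomorphism for every $G$. For $|X|=1$ this is the K\"unneth formula for $\Hs^*(G\times K)$, which is proved in \cite{BB2} when one factor is detected by abelian subgroups. We show that it is false in general, at every prime (Theorem \ref{tKuenneth}), and that \eqref{eFormula} can then fail to be injective for any given $K$ and $X$ with $|X|\geq2$. Totaro \cite{Tot} found a failure of the K\"unneth formula for the Chow groups of $\B G\times Y$ with $Y$ a variety; in our example both factors are finite groups.

\medskip

The paper is arranged as follows. Section \ref{sPrelim} collects standard facts. In Section \ref{sMonomial} we treat monomial groups and reduce the general case to them by the norm residue theorem. Section \ref{sWreath} contains the results on wreath products, and Section \ref{sIsoclinic} those on isoclinic groups. The counterexample to the K\"unneth formula is in Section \ref{sKuenneth}, and Section \ref{sApplications} gives applications.

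\section{Negligible classes and detection}\label{sPrelim}

Coefficients are $k=\ZZ/p$ unless indicated. All fields contain $\CC$, the absolute Galois group of $F$ is $\Gamma_F$, and homomorphisms from it are continuous.

Let $M$ be a finite $G$-module. A class $\alpha\in H^*(G,M)$ is \emph{negligible} if $\phi^*\alpha=0$ for all fields $F$ and all $\phi\colon\Gamma_F\to G$. Negligibility is preserved by pull-backs, by maps of coefficient modules, by cup products with arbitrary classes and, by the double coset formula, by corestrictions. For $M=k$ the negligible classes form the kernel $N(G)$ of $H^*(G)\to\Hs^*(G)$, by \cite[Serre's part, Theorem 12.3]{GMS}. The space $\Hs^*(G)$ is finite-dimensional since $F_G$ has finite cohomological dimension.

We will use three further facts.
\begin{itemize}
\item[(A)] By Kummer theory, a homomorphism from $\Gamma_F$ to a finite abelian group $A$ lifts along any surjection $A'\to A$ of finite abelian groups. In particular, the Bockstein $\beta\chi$ of a character $\chi\colon G\to k$ is negligible.
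\item[(B)] By the norm residue theorem \cite{Voe}, the ring $H^*(\Gamma_F)$ is generated in degree one. So any finite set of classes is pulled back along a homomorphism from $\Gamma_F$ to an elementary abelian $p$-group.
\item[(C)] For $x\in X$ the $x$-th coordinate is a homomorphism $\pi_x\colon G\wr_XK_x\to G$. Let $\rho\colon\Gamma\to K$ be a homomorphism, and let $x_i$ represent the orbits of $\Gamma$ on $X$, with stabilizers $\Gamma_i$. A lift $\phi\colon\Gamma\to G\wr_XK$ of $\rho$ has \emph{components} $\phi_i=\pi_{x_i}\phi\colon\Gamma_i\to G$. Every family of homomorphisms $\Gamma_i\to G$ arises in this way, and determines $\phi$ up to conjugation by $G^X$. This is the non-abelian Shapiro lemma, see \cite{Stix}.
\end{itemize}

\begin{definition}\label{dDetected}
Let $\mathcal{A}$ be either the class of all finite abelian groups or the class of elementary abelian $p$-groups. We write $U(G)\subset\Hs^*(G)$ for the ideal of classes that vanish in $\Hs^*(A)$ for every subgroup $A\subset G$ in $\mathcal{A}$. We call $G$ \emph{detected} if $U(G)=0$.
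\end{definition}

Both choices of $\mathcal{A}$ are closed under subgroups, quotients and products. Hence pull-back along any homomorphism preserves $U$.

\begin{lemma}\label{lProducts}
If $G$ is detected and $G'$ is any finite group, then
\[
\Hs^*(G\times G')=\Hs^*(G)\otimes\Hs^*(G'),\qquad U(G\times G')=\Hs^*(G)\otimes U(G').
\]
\end{lemma}

\begin{proof}
The first equality is \cite[Lemma 1.3]{BB2}. A subgroup of $G\times G'$ in $\mathcal{A}$ lies in a product $A\times A'$ of such subgroups of the factors. So $U(G\times G')$ is the kernel of the tensor product of the maps $\Hs^*(G)\to\prod\Hs^*(A)$ and $\Hs^*(G')\to\prod\Hs^*(A')$. The first of these is injective.
\end{proof}

\section{Reduction to monomial groups}\label{sMonomial}

For each $S\subset X$ the group $G\wr_XK$ contains the direct product $G^S\times K_{(S)}$. For $S=\emptyset$ this is $K$. We first show that these subgroups suffice to test negligibility if $G$ is elementary abelian. The argument is in the spirit of Serre's proof of the splitting principle \cite[\S 24]{GMS}.

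\begin{proposition}\label{pMonomial}
Let $E$ be an elementary abelian $p$-group. A class $\alpha\in H^n(E\wr_XK)$ is negligible if its restrictions to all the subgroups $E^S\times K_{(S)}$ are negligible.
\end{proposition}

\begin{proof}
If $E=\mu_p^r$, then $E\wr_XK=\mu_p\wr_YK$ with $Y=X\times\{1,\dots,r\}$. For $T\subset Y$ with projection $S\subset X$ we have $\mu_p^T\times K_{(T)}\subset E^S\times K_{(S)}$. So it suffices to treat $\mu_p\wr_YK$. We use induction on $|Y|$, for all $K$ at once, starting with the trivial case $Y=\emptyset$.

For $y\in Y$ we have
\[
\mu_p\wr_YK_y=\mu_p\wr_{Y\setminus\{y\}}(\mu_p\times K_y),
\]
where the new factor $\mu_p$ acts trivially on $Y\setminus\{y\}$. The subgroups attached to the right hand side are the $\mu_p^T\times K_{(T)}$ with $y\in T$. By induction, $\alpha$ is negligible on $\mu_p\wr_YK_y$ for each $y$. It is negligible on $K$ by hypothesis.

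Let $\phi\colon\Gamma_F\to\mu_p\wr_YK$ lie over $\rho\colon\Gamma_F\to K$. Let $L$ be the \'etale $F$-algebra of tuples $(u_y)\in\bar F^Y$ with $\sigma(u_y)=u_{\rho(\sigma)y}$ for all $\sigma\in\Gamma_F$. A unit $u\in L^*$ defines a lift of $\rho$, through the Galois action on the $p$-th roots of the $u_y$. By (C) and Kummer theory this identifies $L^*/L^{*p}$ with the set of lifts up to conjugation by $\mu_p^Y$. Choose $u$ corresponding to $\phi$. After multiplying $u$ by a general $p$-th power, we may assume that the $u_y$ are pairwise distinct and different from $1$.

Put $u(t)=1+t(u-1)\in L[t]$, and let $C\subset\mathbb{A}^1_F$ be the open set where $u(t)$ is invertible. Extracting $p$-th roots of $u(t)$ gives a $(\mu_p\wr_YK)$-torsor over $C$, whose fibres at $0$ and $1$ are $\rho$ and $\phi$. It pulls $\alpha$ back to a class $a\in H^n_{\text{\'et}}(C)$.

A closed point $z\in\mathbb{A}^1_F\setminus C$ is given by $t=1/(1-u_y)$ for some $y$, so the completion $F(t)_z$ contains $F(u_y)$. Since the coordinates of $u$ are distinct, $\Gamma_{F(u_y)}$ fixes $y$. Over $F(t)_z$ the torsor therefore reduces to $\mu_p\wr_YK_y$, and $a$ vanishes there. Hence the image of $a$ in $H^n(\Gamma_{F(t)})$ has zero residue at every closed point of $\mathbb{A}^1_F$. Such a class comes from $H^n(\Gamma_F)$, see \cite[\S 9]{GMS}, so its specializations at $0$ and $1$ agree. This gives $\phi^*\alpha=\rho^*(\alpha|_K)=0$.
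\end{proof}

To pass to arbitrary $G$ we need Nakaoka's theorem in a functorial form. For a connected CW complex $Z$ with finite skeleta put $D(Z)=\E K\times_KZ^X$, so that $D(\B G)=\B(G\wr_XK)$. Then
\begin{equation}\label{eNakaoka}
H^*(D(Z))\simeq H^*\bigl(K,H^*(Z)^{\otimes X}\bigr),
\end{equation}
see \cite[\S 5.3]{Evens}. Here the right hand side has the total grading, and $K$ permutes the tensor factors with the Koszul signs.

This isomorphism is natural for all maps of such complexes. Indeed, the cellular cochain complex of $D(Z)$ is $\mathrm{Hom}_K(C_*(\E K),C^*(Z)^{\otimes X})$. By Steenrod's lemma (see \cite[Lemma 1.1]{May}), homotopic maps of cochain complexes induce the same map on the cohomology of this construction. Over a field every complex is homotopy equivalent to its cohomology, and the homotopy class of a map is determined by its effect on cohomology.

The same reasoning applies when $Z$ varies from one orbit in $X$ to another, and it is compatible with restriction to subgroups of $K$. Thus restriction from $G\wr_XK$ to $G^S\times K_{(S)}$ is the composite
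\begin{equation}\label{eRestriction}
H^*\bigl(K,H^*(G)^{\otimes X}\bigr)\to H^*\bigl(K_{(S)},H^*(G)^{\otimes X}\bigr)\to H^*(G)^{\otimes S}\otimes H^*(K_{(S)}),
\end{equation}
where the second map applies the augmentation to the factors outside $S$.

By \eqref{eNakaoka}, any degree preserving \emph{linear} map $\lambda\colon H^*(Z)\to H^*(Z')$ induces a map $\lambda_*\colon H^*(D(Z))\to H^*(D(Z'))$. The next lemma uses this to replace $G$ by an elementary abelian group. The idea of representing Galois cohomology classes on abelian groups by means of (B) appears in \cite[Lemma 1.8]{BB2}.

\begin{lemma}\label{lTransport}
Let $\phi\colon\Gamma_F\to G\wr_XK$ be a homomorphism. There are an elementary abelian $p$-group $E$, a homomorphism $\psi\colon\Gamma_F\to E\wr_XK$ and a degree preserving linear map $\lambda\colon H^*(G)\to H^*(E)$ such that
\[
\lambda(1)=1,\qquad\lambda(N(G))=0,\qquad\phi^*=\psi^*\circ\lambda_*.
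\]
\end{lemma}

\begin{proof}
Let $\phi$ lie over $\rho\colon\Gamma_F\to K$, with components $\phi_i\colon\Gamma_i\to G$. Each $\Gamma_i$ is the absolute Galois group of a finite extension of $F$, so $\phi_i^*$ factors through the finite-dimensional space $\Hs^*(G)$. By (B) there are elementary abelian $p$-groups $E_i$, homomorphisms $\psi_i\colon\Gamma_i\to E_i$, and graded linear maps $\lambda_i\colon H^{>0}(G)\to H^{>0}(E_i)$ killing $N(G)$, with $\phi_i^*=\psi_i^*\lambda_i$ in positive degrees.

Put $E=\prod E_i$. Define $\lambda$ by $\lambda(1)=1$ and $\lambda=\sum\mathrm{pr}_i^*\lambda_i$ in positive degrees. Regard $\psi_i$ as a map to $E$ with trivial $j$-th coordinate for $j\neq i$. Then
\begin{equation}\label{eComponents}
\phi_i^*=\psi_i^*\lambda\qquad\text{for all }i.
\end{equation}
Let $\psi$ be a lift of $\rho$ with components $\psi_i$.

Fix $\alpha\in H^n(G\wr_XK)$. We may replace $\Gamma_F$ by a finite quotient $\Gamma$ through which $\phi$ and $\psi$ factor, and for which \eqref{eComponents} holds in degrees $\leq n$. Let $(b_j)$ be a homogeneous basis of $H^1(G)\oplus\dots\oplus H^n(G)$. Let $Z$ be the product of the Eilenberg--MacLane spaces of type $(\ZZ/p,\deg b_j)$, with fundamental classes $\iota_j$. Choose
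\[
f\colon\B G\to Z,\quad g\colon\B E\to Z\qquad\text{with}\qquad f^*\iota_j=b_j,\quad g^*\iota_j=\lambda(b_j).
\]
Define $s\colon H^*(G)\to H^*(Z)$ by $s(1)=1$, $s(b_j)=\iota_j$, and $s=0$ in degrees $>n$. In degrees $\leq n$ we have $f^*s=\mathrm{id}$ and $g^*s=\lambda$. The naturality of \eqref{eNakaoka} gives
\[
D(f)^*(s_*\alpha)=\alpha,\qquad D(g)^*(s_*\alpha)=\lambda_*\alpha.
\]

It remains to show that $D(f)\circ\B\phi$ and $D(g)\circ\B\psi$ are homotopic maps $\B\Gamma\to D(Z)$. Both are lifts of $\B\rho\colon\B\Gamma\to\B K$. Such lifts correspond to $\Gamma$-maps $\E\Gamma\to Z^X$, that is, to maps
\[
\E\Gamma\times_\Gamma X=\coprod_i\B\Gamma_i\longrightarrow Z.
\]
On $\B\Gamma_i$ our two lifts give $f\circ\B\phi_i$ and $g\circ\B\psi_i$. By \eqref{eComponents} these pull each $\iota_j$ back to the same class, so they are homotopic.
\end{proof}

\section{Stable cohomology of wreath products}\label{sWreath}

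Let $W=G\wr_XK$ with $X\neq\emptyset$, let $V=\Hs^{>0}(G)$, and define $I_S$ by \eqref{eIS}. Let
\[
\Theta_S\colon H^*(W)\longrightarrow V^{\otimes S}\otimes\Hs^*(K_{(S)})
\]
be the restriction to $G^S\times K_{(S)}$, followed by the projections $H^*(G)\to\Hs^*(G)=k\oplus V\to V$ and $H^*(K_{(S)})\to\Hs^*(K_{(S)})$ on the tensor factors. Conjugation by $K$ permutes these maps. Let $\Theta=(\Theta_S)_{[S]}$, with one $S$ from each $K$-orbit.

\begin{theorem}\label{tStructure}
\begin{itemize}
\item[(1)] For every finite group $G$, the image of $\Theta$ is $\bigoplus_{[S]}I_S$ and its kernel consists of negligible classes. So $\Theta$ induces a surjection $\bigoplus_{[S]}I_S\to\Hs^*(W)$.
\item[(2)] If $G$ is detected, this is an isomorphism, and restriction embeds the ring $\Hs^*(W)$ into $\prod_{[S]}\Hs^*(G)^{\otimes S}\otimes\Hs^*(K_{(S)})$.
\end{itemize}
\end{theorem}

\begin{proof}
(1) As $K$-modules,
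\[
(k\oplus V)^{\otimes X}=\bigoplus_{[S]}\mathrm{Ind}_{K_S}^KV^{\otimes S}.
\]
The projection $H^*(G)\to k\oplus V$ has a graded linear section. So \eqref{eNakaoka} and Shapiro's lemma give a surjection
\[
H^*(W)\longrightarrow H^*\bigl(K,(k\oplus V)^{\otimes X}\bigr)=\bigoplus_{[S]}H^*(K_S,V^{\otimes S}).
\]
By \eqref{eRestriction}, $\Theta_S$ is its $S$-component followed by the map in \eqref{eIS}. This determines the image of $\Theta$.

Suppose that $\Theta\alpha=0$, so that $\Theta_T\alpha=0$ for all $T\subset X$. For $S\subset X$ consider the image of $\alpha$ in
\begin{equation}\label{eDecomposition}
\Hs^*(G)^{\otimes S}\otimes\Hs^*(K_{(S)})=\bigoplus_{T\subset S}V^{\otimes T}\otimes\Hs^*(K_{(S)}).
\end{equation}
Its $T$-component is the restriction of $\Theta_T\alpha$ from $K_{(T)}$ to $K_{(S)}$. Hence this image is zero.

Now let $\phi\colon\Gamma_F\to W$, and take $E,\psi,\lambda$ as in Lemma \ref{lTransport}. Since $\lambda(1)=1$, formula \eqref{eRestriction} shows that
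\[
(\lambda_*\alpha)|_{E^S\times K_{(S)}}=(\lambda^{\otimes S}\otimes\mathrm{id})\bigl(\alpha|_{G^S\times K_{(S)}}\bigr).
\]
The map $\lambda$ factors through $\Hs^*(G)$, and $\alpha$ has zero image in \eqref{eDecomposition}. So the right hand side lies in $H^*(E)^{\otimes S}\otimes N(K_{(S)})$ and is negligible. By Proposition \ref{pMonomial}, $\lambda_*\alpha$ is negligible. Therefore $\phi^*\alpha=\psi^*\lambda_*\alpha=0$.

(2) By Lemma \ref{lProducts}, the space \eqref{eDecomposition} is now $\Hs^*(G^S\times K_{(S)})$. So $\Theta$ vanishes on negligible classes, and both claims follow from (1).
\end{proof}

\begin{theorem}\label{tMain}
Let $p$ be any prime, let $G$ and $K$ be finite groups, and let $X$ be a nonempty finite $K$-set. For either choice of $\mathcal{A}$, the group $W=G\wr_XK$ is detected if and only if $G$ is detected and
\[
I_S\cap\bigl(V^{\otimes S}\otimes U(K_{(S)})\bigr)=0\qquad\text{for all }S\subset X.
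\]
More precisely, if $G$ is detected, then $\Theta$ induces an isomorphism
\[
U(W)\simeq\bigoplus_{[S]}I_S\cap\bigl(V^{\otimes S}\otimes U(K_{(S)})\bigr).
\]
\end{theorem}

\begin{proof}
Suppose first that $G$ is not detected. Let $a\in H^d(G)$ represent a nonzero element of $U(G)$; then $d>0$. Choose $x\in X$ and let $\alpha\in H^d(W)$ be the corestriction of $\pi_x^*a$ from $G\wr_XK_x$. The restriction of $\alpha$ to $G^X$ is $\sum_{y\in Kx}\mathrm{pr}_y^*a$. So $\alpha$ restricts to $a$ on the $x$-th factor, and is not negligible. Its restriction to a subgroup $A$ in $\mathcal{A}$ is a sum of corestrictions of pull-backs of $a$ to subgroups of $A$, and these are negligible. Thus $U(W)\neq0$.

Now let $G$ be detected. By Theorem \ref{tStructure} it suffices to show that a class $\alpha\in\Hs^*(W)$ lies in $U(W)$ if and only if
\begin{equation}\label{eCondition}
\Theta_S\alpha\in V^{\otimes S}\otimes U(K_{(S)})\qquad\text{for all }S\subset X.
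\end{equation}
If $\alpha\in U(W)$, its restriction to $G^S\times K_{(S)}$ lies in $U(G^S\times K_{(S)})$. This equals $\Hs^*(G)^{\otimes S}\otimes U(K_{(S)})$ by Lemma \ref{lProducts}, which gives \eqref{eCondition}.

Conversely, assume \eqref{eCondition}. Let $A\subset W$ be in $\mathcal{A}$, and let $B$ be its image in $K$. Each $B_{(S)}$ is a subgroup of $K_{(S)}$ in $\mathcal{A}$, so $\Theta_S\alpha$ restricts to zero on it. By Theorem \ref{tStructure} applied to $G\wr_XB$, the class $\alpha$ vanishes on $G\wr_XB$. This group contains $A$.
\end{proof}

\begin{corollary}\label{cStabilizers}
If $G$ and all the pointwise stabilizers $K_{(S)}$, including $K$, are detected, then so is $G\wr_XK$. The converse holds if $K$ acts freely on $X$, and also if $\dim V\geq|X|$.
\end{corollary}

\begin{proof}
The first assertion is immediate. Suppose that $W$ is detected. Then $G$ is detected, and so is $K$, since $I_\emptyset=\Hs^*(K)$. For a free action all other pointwise stabilizers are trivial.

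If $\dim V\geq|X|$, let $v\in V^{\otimes S}$ be a tensor product of distinct members of a homogeneous basis of $V$. The translates $gv$ with $g\in K_S/K_{(S)}$ are linearly independent. Let $c\in H^*(K_{(S)})$ represent an element of $U(K_{(S)})$. The corestriction of $v\otimes c$ to $K_S$ has image $\sum_ggv\otimes g_*c$ in $I_S$. This lies in $V^{\otimes S}\otimes U(K_{(S)})$, so it is zero by Theorem \ref{tMain}. Hence $c$ is negligible.
\end{proof}

We write $G\wr K$ for the regular wreath product, where $K$ acts on $X=K$ by translation.

\begin{corollary}\label{cRegular}
The group $G\wr K$ is detected if and only if $G$ and $K$ are. If $G$ is detected and $K$ is arbitrary, then
\[
\Hs^*(G\wr K)\simeq\bigl(\Hs^*(G)^{\otimes K}\bigr)^K\oplus\Hs^{>0}(K).
\]
\end{corollary}

\begin{proof}
Use Corollary \ref{cStabilizers}, and note that $I_S=(V^{\otimes S})^{K_S}$ for $S\neq\emptyset$.
\end{proof}

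For the iterated wreath products $G_n=G_{n-1}\wr\ZZ/p$, $G_1=\ZZ/p$, this recovers \cite[Theorems 4.6 and 4.8]{BB}.

\section{Isoclinic groups}\label{sIsoclinic}

In this section $\mathcal{A}$ is the class of all abelian groups. Two groups are \emph{isoclinic} \cite{Hall} if there are isomorphisms between their quotients by the centers and between their commutator subgroups which are compatible with the commutator maps.

\begin{definition}\label{dClass}
Let $\mathcal{G}_p$ be the class of finite groups $G$ such that every finite group isoclinic to $G$ is detected.
\end{definition}

\begin{remark}
It is asserted in \cite[Proposition 2.2(2) and Theorem 3.2]{BB} that detection is invariant under isoclinism, which would mean that $\mathcal{G}_p$ contains every detected group. We could not verify the construction of the homomorphism $\hat{\ZZ}^r\times G_1\to G_{12}$ in that proof, and we do not use the assertion.
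\end{remark}

Call a surjection $G'\to G$ of finite groups a \emph{cover} if its kernel meets $[G',G']$ trivially. The kernel is then central, and $G'$ is isoclinic to $G$. The covers of $G$ are exactly the fibre products $G\times_{G^{\ab}}C$, for surjections $C\to G^{\ab}$ of finite abelian groups. The preimage of a subgroup under a cover is a cover of that subgroup.

Say that a homomorphism $G'\to G$ has the \emph{lifting property} if every $\Gamma_F\to G$ lifts to $G'$. In that case $\Hs^*(G)\to\Hs^*(G')$ is injective, so $G$ is detected if $G'$ is. By (A), covers have the lifting property.

\begin{lemma}\label{lCovers}
A group lies in $\mathcal{G}_p$ if and only if all its covers are detected.
\end{lemma}

\begin{proof}
Necessity is clear. Let $G'$ be isoclinic to $G$, and form the fibre product of $G$ and $G'$ over their identified central quotients, as in \cite[\S 3]{BB}. Its commutator subgroup is the graph of the isomorphism $[G,G]\simeq[G',G']$, so it is a cover of both groups. It is detected as a cover of $G$, and hence $G'$ is detected.
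\end{proof}

\begin{theorem}\label{tIsoclinic}
If $G$ and all the groups $K_{(S)}$ lie in $\mathcal{G}_p$, then so does $W=G\wr_XK$.
\end{theorem}

\begin{proof}
We have $W^{\ab}=(G^{\ab})^{X/K}\times K^{\ab}$. Let $W'=W\times_{W^{\ab}}C$ be a cover with kernel $A$, and let $m$ be the exponent of $C$. Choose surjections $C_1\to G^{\ab}$ and $C_2\to K^{\ab}$ from finite free $\ZZ/m$-modules, and put
\[
G'=G\times_{G^{\ab}}C_1,\qquad K'=K\times_{K^{\ab}}C_2,\qquad W''=G'\wr_XK'.
\]
The groups $G'$ and $K'_{(S)}$ are covers of $G$ and $K_{(S)}$, so they are detected. By Corollary \ref{cStabilizers} and Lemma \ref{lProducts}, $W''\times A$ is detected.

The map $W''\to W^{\ab}$ factors through the free $\ZZ/m$-module $C_1^{X/K}\times C_2$, so it lifts to $C$. This gives a homomorphism $W''\to W'$ over $W$. Since $A$ is central, we obtain a homomorphism $W''\times A\to W'$. It suffices to show that the latter has the lifting property.

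Let $\phi'\colon\Gamma_F\to W'$, and let $\phi\colon\Gamma_F\to W$ be its image, lying over $\rho$. Lift $\rho$ to $K'$ and the components of $\phi$ to $G'$. By (C), and after conjugating by an element of $G'^X$, we get a lift $\phi''\colon\Gamma_F\to W''$ of $\phi$. The image of $\phi''$ in $W'$ differs from $\phi'$ by a homomorphism $\Gamma_F\to A$, as required.
\end{proof}

\begin{corollary}\label{cClass}
Let $\mathcal{D}$ be any class of finite groups. Let $\mathcal{C}$ be the smallest class containing $\mathcal{D}$ and $\ZZ/p$ that is closed under isoclinism, direct products and regular wreath products. The following are equivalent:
\begin{itemize}
\item[(1)] $\mathcal{D}\subset\mathcal{G}_p$;
\item[(2)] every group in $\mathcal{C}_p(\mathcal{D})$ is detected;
\item[(3)] every group in $\mathcal{C}$ is detected.
\end{itemize}
\end{corollary}

\begin{proof}
Clearly (3) implies (2), and (2) implies (1). The class $\mathcal{G}_p$ contains all abelian groups and is closed under isoclinism. By Theorem \ref{tIsoclinic} with $X$ a point and with $X=K$, it is closed under direct products and regular wreath products. So (1) implies (3).
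\end{proof}

\section{Failure of the K\"unneth formula}\label{sKuenneth}

We first find a relation with twisted coefficients and then pass to a semidirect product. The negligible class we start from is of the type that Merkurjev and Scavia \cite{MS} showed to generate all negligible classes in degree two; we need only the fact that it is negligible.

Let $G$ be the group of unitriangular $3\times3$ matrices over $k$, with standard generators $a,b$. Its center $\langle[a,b]\rangle$ is identified with $k$, and the quotient by it is $Q=(\ZZ/p)^2$. Put $\Delta=G\times_QG\subset G\times G$, and define the character
\[
\chi\colon\Delta\to k,\qquad\chi(g,g')=g^{-1}g'.
\]
Let $\Phi$ be the free group on $a,b$, and let $R=\ker(\Phi\to Q)$. The preimage of $\Delta$ in $\Phi\times\Phi$ is $\Pi=\Phi\times_Q\Phi$.

\begin{lemma}\label{lBockstein}
The pull-back of $\beta\chi$ to $H^2(\Pi)$ is nonzero.
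\end{lemma}

\begin{proof}
Otherwise $\chi$ lifts to a homomorphism $\tilde\chi\colon\Pi\to\ZZ/p^2$. Since $\Pi$ contains the diagonal copy of $\Phi$, the homomorphism $r\mapsto\tilde\chi(1,r)$ on $R$ is trivial on $[\Phi,R]$. In $\Phi/[\Phi,R]$ both $[a,b]$ and $a^p$ are central, so $[a,b]^p=[a^p,b]=1$ there. Hence $\tilde\chi(1,[a,b])$ is killed by $p$ and reduces to zero modulo $p$. But $\chi(1,[a,b])\neq0$.
\end{proof}

We write $\boxtimes$ for the external tensor product of modules, and $M^\vee$ for the dual of $M$.

\begin{proposition}\label{pTwisted}
There are a finite $kG$-module $M$ and a nonzero class $\xi\in H^1(G,M)$ such that $\xi\times\xi\in H^2(G\times G,M\boxtimes M)$ is negligible.
\end{proposition}

\begin{proof}
Let $J=H^1(R)$, a finite $kQ$-module, and let $e=\sum_\nu j_\nu^\vee\otimes j_\nu\in J^\vee\boxtimes J$ be the canonical element, written in dual bases. It is invariant under $\Delta$. By (A), the class
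\[
c=\cor_\Delta^{G\times G}(e\cup\beta\chi)\in H^2(G\times G,J^\vee\boxtimes J)
\]
is negligible.

\medskip

\textbf{Step 1.} \emph{The pull-back of $c$ to $\Phi\times\Phi$ is nonzero.} Let $\Lambda$ be a group of cohomological dimension at most two, and $\Lambda_0$ a normal subgroup of finite index. Then corestriction gives an isomorphism $H^2(\Lambda_0,-)_{\Lambda/\Lambda_0}\simeq H^2(\Lambda,-)$, by Shapiro's lemma and the right exactness of $H^2(\Lambda,-)$. We apply this with $\Lambda_0=R\times R$, for which $H^2(R\times R)=J\otimes J$. We get
\[
H^2(\Pi)=(J\otimes J)_Q,\qquad H^2(\Phi\times\Phi,J^\vee\boxtimes J)=(J\otimes J^\vee)_Q\otimes(J\otimes J)_Q.
\]
Let $\sum_lw_l\otimes w_l'\in J\otimes J$ represent the pull-back of $\beta\chi$. By Lemma \ref{lBockstein} there is a $Q$-invariant bilinear form $\tau$ on $J$ with $\sum_l\tau(w_l,w_l')\neq0$.

Since $\Phi\times\Phi\to G\times G$ is surjective, the pull-back of $c$ is the corestriction of $e\cup\beta\chi$ from $\Pi$. By the projection formula it is represented by
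\[
\sum_{l,\nu}(w_l\otimes j_\nu^\vee)\otimes(w_l'\otimes j_\nu).
\]
Apply the evaluation map to the first bracket, and the invariant functional $w'\otimes j\mapsto\tau(j,w')$ to the second. The result is $\sum_l\tau(w_l,w_l')\neq0$.

\medskip

\textbf{Step 2.} \emph{The middle K\"unneth component of $c$ is nonzero and negligible.} Write $c=c_{20}+c_{11}+c_{02}$ with $c_{ij}\in H^i(G,J^\vee)\otimes H^j(G,J)$. Expand $c_{20}=\sum u_i\times v_i$ in a basis $(v_i)$ of $J^G$. The restriction of $c$ to $G\times1$ is $\sum u_i\otimes v_i\in H^2(G,J^\vee)\otimes J$, and it is negligible. So each $u_i$ is negligible, and hence $c_{20}$ is. The same holds for $c_{02}$, and therefore for $c_{11}$. As $\Phi$ is free, $c_{20}$ and $c_{02}$ vanish on $\Phi\times\Phi$. By Step 1, $c_{11}\neq0$.

\medskip

\textbf{Step 3.} \emph{Construction of $M$.} Write $c_{11}=\sum_{i=1}^r\xi_i\times\eta_i$ with linearly independent $\xi_i\in H^1(G,J^\vee)$ and nonzero $\eta_i\in H^1(G,J)$. Put $M_0=J^\vee\oplus J$, and let $\Sigma\subset H^1(G,M_0)$ be spanned by $\xi_1-\eta_1,\xi_2,\dots,\xi_r$. Then $\xi_1\notin\Sigma$.

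Give $\Sigma$ the trivial action, and let
\[
0\to M_0\to M\to\Sigma\to0
\]
be the extension of $kG$-modules whose connecting map $\Sigma\to H^1(G,M_0)$ is the inclusion. The kernel of $H^1(G,M_0)\to H^1(G,M)$ is $\Sigma$. So $\xi_1$ and $\eta_1$ have the same image $\xi\neq0$, while $\xi_2,\dots,\xi_r$ map to zero. Under $J^\vee\boxtimes J\to M\boxtimes M$ the negligible class $c_{11}$ therefore maps to $\xi\times\xi$.
\end{proof}

\begin{theorem}\label{tKuenneth}
For every prime $p$ there are a finite $p$-group $P$ and a nonzero class $\alpha\in\Hs^2(P)$ such that $\alpha\times\alpha=0$ in $\Hs^4(P\times P)$. In particular, the map $\Hs^*(P)\otimes\Hs^*(P)\to\Hs^*(P\times P)$ is not injective.
\end{theorem}

\begin{proof}
Take $M$ and $\xi$ from Proposition \ref{pTwisted}, and put $P=M^\vee\rtimes G$. Let $\iota\in H^1(P,M^\vee)$ be the class of the cocycle $(v,g)\mapsto v$. Inflate $\xi$ to $P$, and use the evaluation pairing to form $\alpha=\iota\cup\xi\in H^2(P)$. Then $\alpha\times\alpha=\pm(\iota\times\iota)\cup(\xi\times\xi)$ is negligible.

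We claim that $\alpha$ has nonzero image in $H^2(P,\QQ/\ZZ)=H^2(P,\CC^*)$. Denote a cocycle representing $\xi$ by the same letter. Then $\alpha$ is represented by
\[
z\bigl((v,g),(v',g')\bigr)=\langle v,g\,\xi(g')\rangle.
\]
Suppose that $z(x,y)=\ell(x)+\ell(y)-\ell(xy)$ for a function $\ell\colon P\to\QQ/\ZZ$. Since $z(x,y)=0$ for $y\in M^\vee$, we have $\ell(xy)=\ell(x)+\ell(y)$ for such $y$. In particular $\ell|_{M^\vee}=\langle-,m\rangle$ for some $m\in M$. For $v\in M^\vee$ and $g\in G$ we have $v\cdot g=g\cdot(g^{-1}v)$ in $P$, whence
\[
\langle v,\xi(g)\rangle=z(v,g)=\ell(v)-\ell(g^{-1}v)=\langle v,m-gm\rangle.
\]
So $\xi$ is a coboundary, a contradiction.

Finally, $H^2(P,\CC^*)$ injects into the Brauer group of $F_P$, as in \cite{Bog87}. Indeed, if $L$ is the function field of the representation, then $L^*/\CC^*$ is the permutation module on the irreducible divisors. So $H^1(P,L^*/\CC^*)=0$, and $H^2(P,\CC^*)$ injects into $H^2(P,L^*)\subset\mathrm{Br}(F_P)$. Hence $\alpha$ is not negligible.
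\end{proof}

\begin{corollary}\label{cFailure}
Let $K$ be any finite group and $X$ any finite $K$-set with $|X|\geq2$. For the base group $P\times P$, the surjection \eqref{eFormula} is not injective in degree four.
\end{corollary}

\begin{proof}
Let $\alpha_1,\alpha_2\in H^2(P\times P)$ be the pull-backs of $\alpha$ from the two factors. They are linearly independent in $V$, and $\alpha_1\times\alpha_2$ is negligible. Take $S=\{x,y\}$ with $x\neq y$. Let $\gamma$ be the corestriction of $\pi_x^*\alpha_1\cup\pi_y^*\alpha_2$ from $(P\times P)\wr_XK_{(S)}$ to $(P\times P)\wr_XK$. It is negligible.

The restriction of $\gamma$ to $(P\times P)^X$ is $\sum_{g\in K/K_{(S)}}\mathrm{pr}_{gx}^*\alpha_1\cup\mathrm{pr}_{gy}^*\alpha_2$. So the component of $\Theta_S\gamma$ in $V^{\otimes S}\otimes\Hs^0(K_{(S)})$ is $\alpha_1\otimes\alpha_2+\alpha_2\otimes\alpha_1$ or $\alpha_1\otimes\alpha_2$, according as $K$ does or does not interchange $x$ and $y$. In both cases $\Theta\gamma\neq0$.
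\end{proof}

\begin{remark}
We do not know whether, for a base group $G$ that is not detected, $\Hs^*(G\wr_XK)$ still injects into $\prod_S\Hs^*(G^S\times K_{(S)})$.
\end{remark}

\section{Applications}\label{sApplications}

We first show that the detected groups obtained here go beyond the reach of the centralizer method, even among $p$-groups.

\begin{theorem}\label{tCentralizers}
Every finite $p$-group $B$ is a retract of the centralizer of an element in a $p$-group $W\in\mathcal{G}_p$ whose stable cohomology is detected by elementary abelian subgroups.
\end{theorem}

\begin{proof}
The group $K=G_n$ is a Sylow $p$-subgroup of $\Sym_{p^n}$, so it contains $B$ for large $n$. By Corollary \ref{cRegular} and Theorem \ref{tIsoclinic}, the regular wreath product $W=\ZZ/p\wr K$ has both detection properties. The centralizer of the characteristic function of $B$, viewed as an element of $(\ZZ/p)^K$, is $(\ZZ/p)^K\rtimes B$.
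\end{proof}

Take for $B$ a $p$-group with nonzero unramified Brauer group \cite{Sal}. Then the centralizer above has nonzero unramified cohomology in degree two, so the criterion \cite[Corollary 1.6]{BB2} does not apply to $W$, and its converse is false. Moreover, $W$ lies in no class $\mathcal{C}_p(\mathcal{D})$ with $\mathcal{D}$ satisfying the hypotheses of \cite{BB}, since in those classes all centralizers have stably rational linear quotients \cite[Proposition 4.3]{BB}.

\begin{examples}
(1) Detection for $G$ and $K$ alone does not give detection for $G\wr_XK$. Let $B\subset K=G_n$ be as in the last paragraph, so that $U(B)\neq0$. Put $X=K/B$ and $G=\ZZ/p$. For $S=\{B\}$ we have $I_S=V\otimes\Hs^*(B)$ with $V\neq0$. By Theorem \ref{tMain}, $G\wr_XK$ is not detected.

\medskip

(2) Let $K=\Sym_n$ act on $n$ points. For $|S|=j$ we have $K_S=\Sym_j\times\Sym_{n-j}$ and $K_{(S)}=\Sym_{n-j}$. Symmetric groups are detected by Serre's splitting principle \cite[\S 24]{GMS}. Hence $G\wr_X\Sym_n$ is detected if and only if $G$ is, and in that case
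\[
\Hs^*(G\wr_X\Sym_n)\simeq\bigoplus_{j=0}^n\bigl(V^{\otimes j}\bigr)^{\Sym_j}\otimes\Hs^*(\Sym_{n-j}).
\]
For odd $p$ the splitting principle gives $\Hs^*(\Sym_m)=k$, and the right hand side is $\bigl(\Hs^*(G)^{\otimes n}\bigr)^{\Sym_n}$.
\end{examples}

\end{document}
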